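\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ddc}{dd^c}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\renewcommand{\P}{\mathbb P}

\title{\bf A comparison theorem for Lelong numbers of currents of full mass intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_j,T'_j$ be cohomologous closed positive $(1,1)$-currents on a compact K\"ahler manifold, with $T_j$ more singular than $T'_j$. Suppose that the non-pluripolar products of the two families have the same non-zero class. We prove that, at every point $x$, the Lelong number of the first product exceeds that of the second by at least $\prod_j(\nu(T_j,x)-\nu(T'_j,x))$. This inequality is sharp. It extends a theorem of Vu to analytic sets of every dimension and to classes which are not big. We also treat generalized Lelong numbers and answer a question of Vu.
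\end{abstract}

\noindent\textbf{\textit{Keywords:}} non-pluripolar product, full mass intersection, Lelong number.

\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 32U25, 32U40, 32Q15.

\section{Introduction}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n\ge2$, and $1\le m\le n$. If $S$ is a closed positive $(p,p)$-current, then $\{S\}$ is its class, $\|S\|:=\int_XS\wedge\omega^{n-p}$ is its mass and $\nu(S,x)$ is its Lelong number at $x$. For an irreducible analytic set $V$ we put $\nu(S,V):=\min_{x\in V}\nu(S,x)$. By Siu's theorem \cite{Siu}, this is the value at a very general point of $V$.

For closed positive $(1,1)$-currents, $T\preceq T'$ means that $T$ is cohomologous to $T'$ and more singular, that is, $T'-T=\ddc f$ with $f\ge0$. We fix currents $T_j\preceq T'_j$ for $1\le j\le m$ and consider their non-pluripolar products \cite{BEGZ}
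$$R:=\langle T_1\wedge\cdots\wedge T_m\rangle,\qquad R':=\langle T'_1\wedge\cdots\wedge T'_m\rangle .$$
The monotonicity theorem \cite{BEGZ,WN,DDL2,Vu-rel} gives $\|R\|\le\|R'\|$, with equality exactly when $\{R\}=\{R'\}$. If equality holds and each $T'_j$ has minimal singularities in its class $\alpha_j$, one says that $T_1,\dots,T_m$ are of \emph{full mass intersection}. As in \cite{Vu}, we write $\nu(\alpha_j,V)$ for the generic Lelong number along $V$ of a current with minimal singularities in $\alpha_j$.

Vu \cite[Theorem 1.1]{Vu} proved that if the $\alpha_j$ are big, the $T_j$ are of full mass intersection and $\dim V\ge n-m$, then $\nu(T_j,V)=\nu(\alpha_j,V)$ for some $j$. Su \cite{Su} allowed the $T'_j$ to be $\mathcal I$-model currents of positive Monge--Amp\`ere mass. Lower bounds for the loss of mass in big classes were obtained in \cite{Vu,Vu-loss} and, with explicit constants, by Xia \cite{Xia}.

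The theorems of Vu and Su need K\"ahler currents, and they say nothing when $\dim V<n-m$. Along such a set, all the $T_j$ may have larger Lelong numbers than the $T'_j$. Our main result shows that the product itself then records this excess.

\begin{theorem}\label{th-main}
Let $T_j\preceq T'_j$, $1\le j\le m$, be arbitrary closed positive $(1,1)$-currents such that $\{R\}=\{R'\}\neq0$. Then, for every $x\in X$,
\begin{equation}\label{eq-main}
\nu(R,x)-\nu(R',x)\ \ge\ \prod_{j=1}^m\big(\nu(T_j,x)-\nu(T'_j,x)\big).
\end{equation}
\end{theorem}

By taking $x$ very general, we get the same inequality for generic Lelong numbers along any irreducible analytic set $V$. If $\dim V\ge n-m$, the left-hand side vanishes, because $R$ and $R'$ do not charge proper analytic sets. This gives the following.

\begin{corollary}\label{cor-psef}
If $\{R\}=\{R'\}\ne0$ and $V$ is an irreducible analytic set with $\dim V\ge n-m$, then $\nu(T_j,V)=\nu(T'_j,V)$ for some $j$. In particular, Vu's theorem holds for all pseudoeffective classes whose currents with minimal singularities have non-zero non-pluripolar product.
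\end{corollary}

For every $m<n$, equality can occur in \eqref{eq-main} with any prescribed values $\nu(T_j,x)\ge\nu(T'_j,x)\ge0$ (Example \ref{ex-sharp}). The condition $R'\neq0$ is automatic in the settings of Vu and Su, and it cannot be dropped (Example \ref{ex-zero}).

Inequality \eqref{eq-main} is a relative form of Demailly's comparison theorem for proper intersections \cite[Chapter III, Corollary 7.9]{Dem}. When the $T'_j$ are K\"ahler forms, it can also be reached through density currents, by combining \cite{Vu-dens} and \cite{SV}. Nguyen, Su and Vu \cite{NSV} showed that $\nu(R,x)$ depends only on the singularity types of the $T_j$.

We will deduce Theorem \ref{th-main} from a statement about generalized Lelong numbers. Let $\fa=(F_1,\dots,F_N)\subset\mathcal O_{X,x}$ be an ideal with zero set $\{x\}$, and put $\varphi:=\frac12\log\sum|F_k|^2$. For a closed positive $(m,m)$-current $S$, let $\nu(S,\fa)$ be the mass of $S\wedge(\ddc\varphi)^{n-m}$ at $x$, where $\ddc=\frac i\pi\partial\bar\partial$. Let $\pi:Y\to X$ be a composition of blowups with smooth centers over $x$ such that $\fa\mathcal O_Y=\mathcal O_Y(-Z)$ for a divisor $Z=\sum a_iE_i$. The numbers
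$$\mu_i:=a_i\,(-Z)^{n-1}\cdot E_i$$
are non-negative, and their sum is the multiplicity of $\fa$. We write $\nu(T,E_i)$ for $\nu(\pi^*T,E_i)$.

\begin{theorem}\label{th-weight}
If $\{R\}=\{R'\}\ne0$, then for all $x$ and $\fa$ as above,
$$\nu(R,\fa)-\nu(R',\fa)\ \ge\ \sum_i\mu_i\,\min_{1\le j\le m}\Big(\frac{\nu(T_j,E_i)-\nu(T'_j,E_i)}{a_i}\Big)^m .$$
\end{theorem}

This has a consequence for multiplier ideals. Its case $m=n$ is due to Darvas, Di Nezza and Lu \cite{DDL1,DDL2}.

\begin{corollary}\label{cor-ideal}
Let $T\preceq T'$ have potentials $u,u'$, and assume that $\{\langle T^m\rangle\}=\{\langle T'^m\rangle\}\ne0$. Then $\mathcal I(tu)_x=\mathcal I(tu')_x$ for all $t>0$ at every point $x$ where $\nu(\langle T^m\rangle,x)=0$. If $m$ is the largest integer with $\langle T'^m\rangle\neq0$, these ideals agree at every point of $X$.
\end{corollary}

Vu \cite{Vu} asked whether at least $\dim V-(n-m)+1$ indices satisfy the conclusion of his theorem. The answer is negative, even for big and nef classes (Example \ref{ex-question}). However, this can fail only inside the non-K\"ahler loci of \cite{Bou}.

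\begin{theorem}\label{th-count}
Let $T_1,\dots,T_m$ be of full mass intersection in big classes $\alpha_1,\dots,\alpha_m$. Let $V\subsetneq X$ be an irreducible analytic set with $\dim V\ge n-m$ which is not contained in the non-K\"ahler locus of any $\alpha_j$. Then $\nu(T_j,V)=\nu(\alpha_j,V)$ for at least $\dim V-(n-m)+1$ indices $j$.
\end{theorem}

Finally, \eqref{eq-main} is stable, uniformly on the whole pseudoeffective cone.

\begin{theorem}\label{th-stable}
Put $\gamma:=2^{-m(m-1)/2}/m$. There is a constant $C$, depending only on $(X,\omega)$, such that for all $T_j\preceq T'_j$ with $R'\ne0$ and all $x\in X$,
$$\prod_{j=1}^m\big(\nu(T_j,x)-\nu(T'_j,x)\big)\le\nu(R,x)-\nu(R',x)+C\Big(1-\frac{\|R\|}{\|R'\|}\Big)^{\gamma}\prod_{j=1}^m\|T_j\| .$$
\end{theorem}

We have not been able to decide whether one can take $\gamma=1$. Thus Theorem \ref{th-stable} does not contain the linear estimates for $m=n$ and big classes in \cite{Vu,Xia}.

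Here is the idea of the proof. Write $T'_j-T_j=\ddc f_j$ and $f:=\min_jf_j$. At each point one of the functions $f_j-f$ vanishes, so the intersection number of the currents $\ddc(f_j-f)$ is zero. Expanding this relation and applying a Hodge index theorem, we find that every intersection number containing $\ddc f\cdot\omega^{n-m}$ vanishes. This replaces the use of K\"ahler currents. We then truncate each $f_j$ by a multiple of $-\varphi$. The truncation destroys positivity away from $x$, but the vanishing just described, applied to all subfamilies, shows that the negative part is negligible. What remains is a computation at $x$.

Section \ref{sec-int} deals with intersection numbers. Section \ref{sec-proof} contains the proofs of the above results and the examples.

\section{Intersection numbers of currents}\label{sec-int}

Let $\cP$ be the cone of closed positive $(1,1)$-currents on $X$, and let $\cP^k$ be the set of formal products of $k$ elements of $\cP$. Let $\cD$ be the space of differences of quasi-psh functions. It is stable under $\max$ and $\min$. Relations between its elements are understood outside a pluripolar set. If $S\in\cP$ and both $S-\ddc g$ and $S-\ddc g'$ are positive on an open set, then so is $S-\ddc\min(g,g')$, since a maximum of psh functions is psh.

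Non-pluripolar products are closed, symmetric and multilinear, and they do not charge pluripolar sets \cite{BEGZ}. We extend them by linearity to $\cP-\cP$ and put
$$\eta_1\cdots\eta_n:=\int_X\langle\eta_1\wedge\cdots\wedge\eta_n\rangle .$$
We will use two known properties.

\smallskip\noindent
\emph{Locality} \cite[Proposition 1.4]{BEGZ}. If $g,g'\in\cD$ and $g=0$ on $\{g'>0\}$, then a product with the factor $\ddc g$ has no mass on $\{g'>0\}$.

\smallskip\noindent
\emph{Monotonicity} \cite[Theorem 1.1]{DDL2}, \cite[Theorem 1.1]{Vu-rel}. If $g\in\cD$ is bounded below and $\Omega\in\cP^{n-1}$, then $\ddc g\cdot\Omega\ge0$.

\smallskip\noindent
In particular, intersection numbers are not affected by bounded changes of potentials. Also $S_1\cdots S_n\le C\prod\|S_i\|$ for $S_i\in\cP$, with $C$ depending only on $(X,\omega)$. To see this, add multiples of $\omega$ to make the classes K\"ahler.

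For $p=2$, the next lemma is an integrated form of B\l ocki's formula for the Monge--Amp\`ere operator of a maximum \cite{Bl1}.

\begin{lemma}\label{le-disjoint}
If $g_1,\dots,g_p\in\cD$ and $\min_jg_j=0$, then every intersection number containing $\ddc g_1\cdots\ddc g_p$ vanishes.
\end{lemma}

\begin{proof}
Replace $g_j$ by $\max(g_j-1,0)$, which is a bounded change. By locality, the product then has no mass on any of the sets $\{g_j<1\}$. These sets cover $X$ up to a pluripolar set.
\end{proof}

Let $\pi:Y\to X$ be a composition of blowups with smooth centers and $E\subset Y$ a prime divisor. For $g=u'-u$ with $u,u'$ quasi-psh, put
$$v_E(g):=\nu(u\circ\pi,E)-\nu(u'\circ\pi,E).$$
The map $v_E$ is linear on $\cD$. It commutes with $\min$, because the Lelong number of a maximum is the minimum of the Lelong numbers.

\begin{lemma}\label{le-divisor}
Let $E_1,\dots,E_r$ be distinct prime divisors in $Y$, and let $\beta$ be a smooth closed semipositive $(1,1)$-form on $Y$. For $g\in\cD$ with $g\ge0$, we have
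$$\ddc g\cdot(\pi_*\beta)^{n-1}\ge\sum_iv_{E_i}(g)\int_{E_i}\beta^{n-1}.$$
\end{lemma}

\begin{proof}
The left-hand side can be computed on $Y$, so we may assume $Y=X$. Write $\ddc g=S'-S$ with $S,S'\in\cP$, and take local potentials $u\le u'$ of $S,S'$. Recall that $S_\infty:=S-\langle S\rangle$ equals $\one_{\{u=-\infty\}}S$ \cite[Proposition 3.6]{Vu-rel}. Define $S'_\infty$ in the same way.

For $0<\delta<1$, the psh function $\max(u,(1-\delta)u'-k)$ equals $(1-\delta)u'-k$ on the open set $\{u'<-k/\delta\}$. Its $\ddc$ therefore dominates $(1-\delta)S'_\infty$. Letting $k\to\infty$ and then $\delta\to0$ gives $S\ge S'_\infty$, hence $S_\infty\ge S'_\infty$. Since $\{S\}=\{S'\}$, we have
$$\ddc g\cdot\beta^{n-1}=\int_X(S_\infty-S'_\infty)\wedge\beta^{n-1}.$$
By Siu's theorem, the restriction of the positive current $S_\infty-S'_\infty$ to $\bigcup E_i$ is $\sum v_{E_i}(g)[E_i]$. The lemma follows.
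\end{proof}

We need a Hodge index theorem in which the reference currents are arbitrary. It is related to the log-concavity theorem of \cite{DDL3}. We prove it by running Gromov's argument for K\"ahler forms \cite{Gro} with cut-off functions. The last step uses integrations by parts like those in \cite{Bl2}.

\begin{proposition}\label{pr-hodge}
Let $\Theta\in\cP^{n-2}$ and $q(\eta,\eta'):=\eta\cdot\eta'\cdot\Theta$. If $q(\Gamma,\Gamma)>0$, then $q$ is negative semidefinite on the orthogonal of $\Gamma$ in $\cP-\cP$.
\end{proposition}

\begin{proof}
It suffices to show that $q$ is not positive definite on any plane. Choose $S_1,\dots,S_r\in\cP$ whose span contains the given plane, with $\Theta=S_1\cdots S_{n-2}$.

\smallskip\noindent\textbf{Step 1.} We first regularize. Write $S_i=\theta_i+\ddc u_i$ with $\theta_i$ smooth. By Demailly's theorem (see \cite[Theorem 3.2]{DP}), $u_i$ is the decreasing limit of quasi-psh functions $u_{i,s}$, each smooth outside an analytic set and tending to $-\infty$ along that set, such that
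$$S_{i,s}:=\theta_i+\ddc u_{i,s}+\epsilon_s\omega\ge0,\qquad\epsilon_s\to0 .$$
We may assume that $u_{i,s}\le-1$ and, after enlarging $\omega$, that $\psi_s:=\sum_iu_{i,s}$ is $\omega$-psh. Put $\rho_s:=-\log(-\psi_s)\le0$ and
$$S_{0,s}:=2\omega+\ddc\rho_s,\qquad H_s:=\sum_{i=0}^rS_{i,s},\qquad w_{l,s}:=\max(1+\rho_s/l,0)^3\quad(l\ge1).$$
Outside the poles we have $\ddc\rho_s=|\psi_s|^{-1}\ddc\psi_s+d\rho_s\wedge d^c\rho_s$. Hence
\begin{equation}\label{eq-cutoff}
H_s\ge S_{0,s}\ge\omega+d\rho_s\wedge d^c\rho_s,\qquad\pm\ddc w_{l,s}\le\frac{12}{l}H_s .
\end{equation}
Denote by $\rho,S_0,H,w_l$ the limits as $s\to\infty$.

For $t>0$, put $\Theta_t:=\prod_{i=1}^{n-2}(S_i+tH)$. We will prove that for $\eta$ in the span of the $S_i$,
\begin{equation}\label{eq-primitive}
\eta\cdot H\cdot\Theta_t=0\quad\Longrightarrow\quad\eta^2\cdot\Theta_t\le0 .
\end{equation}
This is enough. Indeed, positive definiteness on our plane would persist for $\Theta_t$ with $t$ small, and the plane contains some $\eta\neq0$ with $\eta\cdot H\cdot\Theta_t=0$.

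On $\{w_{l,s}>0\}$ the potentials $u_{i,s},\rho_s$ are larger than $-e^l$, so they can be truncated at this level. Locality and the Bedford--Taylor theorem for decreasing bounded sequences \cite{BT} give
$$\lim_{s\to\infty}\int w_{l,s}\,S_{i_1,s}\wedge\cdots\wedge S_{i_n,s}=\int w_l\,\langle S_{i_1}\wedge\cdots\wedge S_{i_n}\rangle .$$
For each $k$, choose $s=s(k)$ so that these integrals are within $1/k$ of their limits for all $l\le k$ and all indices. We mark the objects of index $s(k)$ with a hat. Since $w_l$ increases to $1$ outside a pluripolar set,
\begin{equation}\label{eq-tight}
\lim_{k\to\infty}\int\hat w_k\,\hat S_{i_1}\wedge\cdots\wedge\hat S_{i_n}=S_{i_1}\cdots S_{i_n},\qquad
\lim_{l\to\infty}\lim_{k\to\infty}\int(\hat w_k-\hat w_l)\hat H^n=0 .
\end{equation}
The mass of $\hat H^n$ outside the poles is bounded, because $\|\hat H\|$ is bounded.

\smallskip\noindent\textbf{Step 2.} Fix $t$ and $\eta$ with $\eta\cdot H\cdot\Theta_t=0$. Define $\hat\eta$ and $\hat\Theta$ by replacing each $S_i$ with $\hat S_i$ in $\eta$ and $\Theta_t$. Put $\mu:=\hat H^2\wedge\hat\Theta$ and $\lambda:=k^{-1/2}$. All constants below are independent of $k$.

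Let $U:=\{\hat\rho>-k'\}$, where $k'>k$ and $-k'$ is a regular value of $\hat\rho$. All our forms are smooth on $\overline U$. Solve the linear elliptic problem
$$(\hat\eta+\ddc\phi)\wedge\hat H\wedge\hat\Theta=\lambda\phi\,\mu\ \text{ in }U,\qquad\phi=0\ \text{ on }\partial U,$$
where the boundary may be empty. Since $\pm\hat\eta\le C\hat H$, the maximum principle gives the first of the following bounds. Multiplying the equation by $\phi$ and integrating gives the second:
\begin{equation}\label{eq-energy}
|\phi|\le C/\lambda,\qquad\int_Ud\phi\wedge d^c\phi\wedge\hat H\wedge\hat\Theta\le C/\lambda .
\end{equation}
Put $F:=\lambda\phi$, extended by zero to a Lipschitz function on $X$. Alexandrov's inequality for mixed discriminants gives $(\hat\eta+\ddc\phi)^2\wedge\hat\Theta\le F^2\mu$ on $U$. We multiply by $\hat w_k$, which is $C^2$ with compact support in $U$, and integrate by parts:
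$$\int\hat w_k\,\hat\eta^2\wedge\hat\Theta\le\int\hat w_kF^2\mu-2\int\phi\,\ddc\hat w_k\wedge\hat\eta\wedge\hat\Theta+\int d\phi\wedge d^c\phi\wedge\ddc\hat w_k\wedge\hat\Theta .$$
By \eqref{eq-cutoff} and \eqref{eq-energy}, the last two terms are $O(1/(k\lambda))=O(k^{-1/2})$. The left-hand side tends to $\eta^2\cdot\Theta_t$. So it remains to prove that $\int\hat w_kF^2\mu\to0$. The same integration by parts gives
\begin{equation}\label{eq-mean}
\int\hat w_kF\mu=\int\hat w_k\,\hat\eta\wedge\hat H\wedge\hat\Theta+O(k^{-1/2})\longrightarrow0 .
\end{equation}

\smallskip\noindent\textbf{Step 3.} Let $c$ be the mean of $F$ with respect to $\omega^n$, and put $G:=F-c$. Then $F,G,c$ are bounded. Since $\hat\Theta\ge t^{n-2}\hat H^{n-2}$, \eqref{eq-energy} gives
$$\int dG\wedge d^cG\wedge\hat H^{n-1}\le C\lambda .$$
Fix $l\le k$ and put $I_p:=\int\hat w_lG^2\hat H^p\wedge\omega^{n-p}$. The Poincar\'e inequality on $(X,\omega)$ gives $I_0\le C\lambda$. We have $\hat H\le C\omega+\ddc(\hat\rho-e^{-\hat\rho})$. Therefore
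$$I_{p+1}\le CI_p-\int(1+e^{-\hat\rho})\big(G^2d\hat w_l+2\hat w_lG\,dG\big)\wedge d^c\hat\rho\wedge\hat H^p\wedge\omega^{n-p-1}.$$
The contribution of $d\hat w_l$ is non-positive, because $\hat w_l$ is a non-decreasing function of $\hat\rho$. The contribution of $dG$ is at most $Ce^l\sqrt\lambda$, by the Cauchy--Schwarz inequality and \eqref{eq-cutoff}. Thus $I_n\to0$ as $k\to\infty$, for each $l$. As $\mu\le C\hat H^n$, \eqref{eq-tight} now gives $\int\hat w_kG^2\mu\to0$. We conclude from $F^2=FG+cF$ and \eqref{eq-mean}.
\end{proof}

In the rest of this section, $C_p$ denotes constants depending only on $p$. The repeated extraction of square roots in the next proof is as in \cite[Section 3]{Vu-loss}, where a reversed Alexandrov--Fenchel inequality is used in place of Proposition \ref{pr-hodge}.

\begin{lemma}\label{le-self}
Let $1\le p\le n$, $\Omega\in\cP^{n-p}$ and $\epsilon\ge0$. Let $\Gamma_0\preceq\Gamma$ satisfy $\Gamma^p\cdot\Omega>0$ and $\Gamma_0^p\cdot\Omega\ge(1-\epsilon)\Gamma^p\cdot\Omega$. Then, for every $A\in\cP$,
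$$(\Gamma-\Gamma_0)\cdot A^{p-1}\cdot\Omega\le C_p\,\epsilon^{2^{1-p}}\,\Gamma\cdot A^{p-1}\cdot\Omega .$$
\end{lemma}

\begin{proof}
The assertion is clear if $p=1$ or $\epsilon\ge1/2$. Assume $p\ge2$ and $\epsilon<1/2$, and argue by induction on $p$. Replacing $A$ by $A+\delta\Gamma$ and letting $\delta\to0$, we may assume $\Gamma^{p-1}\cdot A\cdot\Omega>0$. Put $D:=\Gamma-\Gamma_0$ and $M:=\Gamma^p\cdot\Omega$.

For $0\le i\le p-2$, let $q$ be the form associated with $\Theta=\Gamma_0^i\cdot\Gamma^{p-2-i}\cdot\Omega$. By monotonicity, the numbers $a:=q(\Gamma,\Gamma)$, $q(\Gamma,\Gamma_0)$ and $q(\Gamma_0,\Gamma_0)$ decrease in this order and lie in $[(1-\epsilon)M,M]$. Hence $q(D,\Gamma)$ and $q(D,\Gamma_0)$ lie in $[0,2\epsilon a]$, and $-q(D,D)\le2\epsilon a$.

Write $D=s\Gamma+D'$ and $A=t\Gamma+A'$ with $D',A'$ orthogonal to $\Gamma$. Then $0\le s\le2\epsilon$, $t\ge0$, and
$$-q(D',D')=s^2a-q(D,D)\le4\epsilon a,\qquad-q(A',A')=t^2a-q(A,A)\le t^2a .$$
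By Proposition \ref{pr-hodge}, the Cauchy--Schwarz inequality applies to $D'$ and $A'$. It gives
$$q(D,A)\le(s+2\sqrt\epsilon)\,ta\le4\sqrt\epsilon\,q(\Gamma,A)\le4\sqrt\epsilon\ \Gamma^{p-1}\cdot A\cdot\Omega .$$
Summing over $i$, we obtain
$$(\Gamma^{p-1}-\Gamma_0^{p-1})\cdot A\cdot\Omega\le4(p-1)\sqrt\epsilon\ \Gamma^{p-1}\cdot A\cdot\Omega .$$
Now apply the induction hypothesis with $A\cdot\Omega$ in place of $\Omega$.
\end{proof}

The following proposition is the main step. Put $\kappa_p:=2^{-p(p-1)/2}$.

\begin{proposition}\label{pr-common}
Let $\Omega\in\cP^{n-p}$. For $1\le j\le p$, let $T_j,T'_j\in\cP$ with $T'_j-T_j=\ddc f_j$ and $f_j\ge0$. Assume that, for some $0\le\epsilon<1$,
\begin{equation}\label{eq-hyp}
T_1\cdots T_p\cdot\Omega\ge(1-\epsilon)\,T'_1\cdots T'_p\cdot\Omega>0 .
\end{equation}
Put $f:=\min_jf_j$ and $\Gamma:=\sum_jT'_j$. Then, for every $A\in\cP$,
$$\ddc f\cdot A^{p-1}\cdot\Omega\le C_p\,\epsilon^{\kappa_p}\,\Gamma\cdot A^{p-1}\cdot\Omega .$$
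\end{proposition}

By monotonicity, \eqref{eq-hyp} passes to any subfamily, with the same $\epsilon$, provided that for each omitted index $j$ we multiply $\Omega$ by $T_j$ or by $T'_j$.

\begin{proof}
We use induction on $p$, the case $p=1$ being the hypothesis. Put $D:=\ddc f$, $D_j:=T'_j-T_j$ and $\Gamma_0:=\Gamma-D$. Each $\Gamma-D_j$ is positive, so $\Gamma_0\in\cP$. The current
$$B:=\Gamma+\Gamma_0+\sum_jT_j$$
satisfies $B\preceq3\Gamma$. Call a number \emph{small} if its modulus is at most $C_p\,\epsilon^{\kappa_{p-1}}\,\Gamma^p\cdot\Omega$.

Fix $j$ and $S\in\{T_j,T'_j\}$. Apply the induction hypothesis to the remaining indices, with $S\cdot\Omega$ in place of $\Omega$ and $B$ in place of $A$. Since $0\le f\le\min_{i\ne j}f_i$, we find that $D\cdot S\cdot B^{p-2}\cdot\Omega$ is small. Each current $\eta$ among $D,\Gamma,D_1,\dots,D_p$ is the difference of the positive currents $(B\pm\eta)/2$, whose sum is $B$. Also, $D$ is non-negative on $\cP^{n-1}$. Consequently:

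\smallskip\noindent
$(*)$ If a monomial of degree $p$ in $D,\Gamma,D_1,\dots,D_p$ contains $D$ and is not $D^p$, then its product with $\Omega$ is small.

\smallskip\noindent
By Lemma \ref{le-disjoint}, applied to the functions $f_j-f$,
\begin{equation}\label{eq-identity}
(D_1-D)\cdots(D_p-D)\cdot\Omega=0 .
\end{equation}
If $S_j\in\{T_j,T'_j\}$, then \eqref{eq-hyp} and monotonicity give $0\le D_1\cdot S_2\cdots S_p\cdot\Omega\le\epsilon\,\Gamma^p\cdot\Omega$. Thus $D_1\cdots D_p\cdot\Omega$ is small. Expanding \eqref{eq-identity} and using $(*)$, we see that $D^p\cdot\Omega$ is small too. By $(*)$ again, $(\Gamma^p-\Gamma_0^p)\cdot\Omega$ is small. Since $\Gamma^p\cdot\Omega>0$ and $\kappa_p=2^{1-p}\kappa_{p-1}$, Lemma \ref{le-self} completes the induction.
\end{proof}

\section{Proof of the main results}\label{sec-proof}

Let $x,\fa,\varphi,\pi,E_i,a_i,\mu_i$ be as in the introduction. Write $T'_j-T_j=\ddc f_j$ with $f_j\ge0$, and put
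$$f:=\min_jf_j,\qquad\Gamma:=\sum_jT'_j,\qquad c_i:=\frac{v_{E_i}(f)}{a_i}=\min_j\frac{\nu(T_j,E_i)-\nu(T'_j,E_i)}{a_i}.$$
Let $W$ be a small coordinate ball around $x$ on which $\varphi$ is negative and has no other pole. Let $\chi\ge0$ be smooth with compact support in $W$ and equal to $1$ on a smaller ball $U\ni x$. Put
$$\ell:=-\chi\varphi\ge0,\qquad h:=\omega-\ddc\ell .$$
After multiplying $\omega$ by a constant, we may assume that
\begin{equation}\label{eq-h}
h\ge0\ \text{ on }X,\qquad h\le2\omega\ \text{ on }X\setminus U .
\end{equation}

Let $Q$ be the non-pluripolar product of $m$ elements of $\cP$. Demailly's product $Q\wedge h^{n-m}$ \cite[Chapter III, \S4]{Dem} has total mass $\|Q\|$, and its mass at $x$ is $\nu(Q,\fa)$. Hence
\begin{equation}\label{eq-lelong}
\nu(Q,\fa)=\int_{W\setminus\{x\}}Q\wedge(\omega^{n-m}-h^{n-m}).
\end{equation}
The integrand vanishes outside $W$, so the right-hand side is a difference of intersection numbers. In particular, $\nu(Q,\fa)$ is not affected by bounded changes of potentials.

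For $t\ge0$, define
$$g_j^t:=\min(f_j,t\ell),\qquad T_j^t:=T'_j-\ddc g_j^t,\qquad L(t):=(T'_1\cdots T'_m-T_1^t\cdots T_m^t)\cdot h^{n-m}.$$
The current $T_j^t$ need not be positive, but $T_j^t+t\omega$ is. We bound $L(t)$ from below and then from above.

\begin{lemma}\label{le-lower}
If $t\ge\max_ic_i$, then $L(t)\ge\sum_i\mu_ic_i^m$.
\end{lemma}

\begin{proof}
Near the support of $\ell$, the form $\omega$ is the $\ddc$ of a smooth function on $X$. Thus, if $g\in\cD$ vanishes outside this support, every intersection number containing $\ddc g\cdot\omega$ is zero. For $s\ge0$ and $\delta>0$, we can therefore write
$$L(s+\delta)-L(s)=\sum_{j=1}^m\ddc(g_j^{s+\delta}-g_j^s)\cdot\prod_{k\ne j}(T_k^{\sigma_k}+\sigma_k\omega)\cdot h^{n-m},$$
where, in the $j$-th term, $\sigma_k=s+\delta$ for $k<j$ and $\sigma_k=s$ for $k>j$. Put
$$g:=\min(f,(s+2\delta)\ell)-\min(f,(s+\delta)\ell).$$
We have $0\le g\le\delta\ell$, and all the $f_k$ exceed $(s+\delta)\ell$ wherever $g>0$. Hence
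$$g\le g_j^{s+\delta}-g_j^s,\qquad\min(g,\ \sigma_k\ell-g_k^{\sigma_k})=0 .$$
By the first relation and monotonicity, replacing $g_j^{s+\delta}-g_j^s$ with $g$ can only decrease the $j$-th term. By the second relation and Lemma \ref{le-disjoint}, we can then replace each factor
$$T_k^{\sigma_k}+\sigma_k\omega=T'_k+\sigma_kh+\ddc(\sigma_k\ell-g_k^{\sigma_k})$$
with $T'_k+\sigma_kh\ge sh$. This gives
$$L(s+\delta)-L(s)\ge ms^{m-1}\,\ddc g\cdot h^{n-1}.$$

We have $\pi^*h=[Z]+\beta$, where $\beta$ is smooth and semipositive, $\pi_*\beta=h$ and $a_i\int_{E_i}\beta^{n-1}=\mu_i$. Since $v_{E_i}(\ell)=a_i$, we have $v_{E_i}(g)=a_i\delta$ whenever $c_i\ge s+2\delta$. Lemma \ref{le-divisor} yields
$$L(s+\delta)-L(s)\ge ms^{m-1}\delta\sum_{i:\ c_i\ge s+2\delta}\mu_i .$$
As $L(0)=0$, we may assume $t>0$. Take $\delta=t/r$ and sum over $s=0,\delta,\dots,t-\delta$. When $r\to\infty$, the right-hand side tends to $\sum_i\mu_i\int_0^{c_i}ms^{m-1}ds=\sum_i\mu_ic_i^m$.
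\end{proof}

\begin{lemma}\label{le-upper}
Let $\Omega\in\cP^{n-m}$ be a product of currents which dominate $\omega$ on $W$, and assume \eqref{eq-hyp} with $p=m$. Then, for every $t\ge0$,
$$L(t)\le\nu(R,\fa)-\nu(R',\fa)+C\epsilon^{\kappa_m}(\Gamma+t\omega)^m\cdot\Omega,$$
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
For $k\ge1$, put
$$T_{j,k}^t:=T'_j-\ddc\min(f_j,t\ell+k),\qquad R_k^t:=\langle T_{1,k}^t\wedge\cdots\wedge T_{m,k}^t\rangle .$$
The current $T_{j,k}^t$ differs from $T_j^t$ by a bounded potential. It is positive on $U$, and $T_{j,k}^t+t\omega$ is positive on $X$. For a non-empty set $J\subset\{1,\dots,m\}$, put $f_J:=\min_{j\in J}f_j$ and
$$P_{J,k}^t:=\one_{\{f_J\ge k\}}\Big\langle\bigwedge_{j\in J}(T_{j,k}^t+2t\omega)\wedge\bigwedge_{j\notin J}T_j\Big\rangle,\qquad P_k^t:=\sum_JP_{J,k}^t .$$
Split $X$ according to the set of indices $j$ with $f_j\ge k$. On $\{f_j<k\}$, locality allows us to replace $T^t_{j,k}$ with $T_j$. For the other indices, write $T^t_{j,k}=(T^t_{j,k}+t\omega)-t\omega$. With $K_k:=\{\max_jf_j\ge k\}$, we obtain
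\begin{equation}\label{eq-tail}
\one_{X\setminus K_k}R_k^t=\one_{X\setminus K_k}R,\qquad\pm\one_{K_k}R_k^t\le P_k^t .
\end{equation}

\smallskip\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{eq-claim}
\limsup_{k\to\infty}\int_{W\cap\{t\ell<k\}}P_k^t\wedge\omega^{n-m}\le C\epsilon^{\kappa_m}(\Gamma+t\omega)^m\cdot\Omega .
\end{equation}
Fix $J$, and put $p:=|J|$, $\Omega_J:=\Omega\cdot\prod_{j\notin J}T_j$ and $A:=2\Gamma+2t\omega$. The currents $A-\ddc f_j$, $A-t\,\ddc\ell$ and $A_0:=A-2\ddc f_J$ are positive. Hence so are
$$A_j:=A-\ddc\min(f_j,2f_J),\qquad A_{j,k}:=A-\ddc\min(f_j,2f_J,t\ell+k)\qquad(j\in J).$$
We have $A_0\preceq A_j$ and $A_{j,k}\preceq A$.

Consider the positive measure $\tau_k:=\langle\bigwedge_{j\in J}A_{j,k}\wedge\Omega_J\rangle$. Its mass is at most $A^p\cdot\Omega_J$. On $\{2f_J<k\}$ it equals $\langle\bigwedge_{j\in J}A_j\wedge\Omega_J\rangle$, whose total mass is at least $A_0^p\cdot\Omega_J$. These sets increase to $X$ up to a pluripolar set. Therefore
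$$\limsup_{k\to\infty}\tau_k(\{2f_J\ge k\})\le(A^p-A_0^p)\cdot\Omega_J\le2\,\ddc f_J\cdot(A+A_0)^{p-1}\cdot\Omega_J .$$
Apply Proposition \ref{pr-common} to the subfamily $J$ and to $\Omega_J$. Since $A+A_0\preceq4(\Gamma+t\omega)$, the last expression is at most $C\epsilon^{\kappa_m}(\Gamma+t\omega)^m\cdot\Omega$.

The set $\{f_J\ge k\}\cap\{t\ell<k\}$ is contained in $\{2f_J>t\ell+k\}$. On the latter set, locality allows us to replace $A_{j,k}$ with
$$A-\ddc\min(f_j,t\ell+k)\ge T_{j,k}^t+2t\omega .$$
As the factors of $\Omega$ dominate $\omega$ on $W$, we get $P_{J,k}^t\wedge\omega^{n-m}\le\one_{\{f_J\ge k\}}\tau_k$ on $W\cap\{t\ell<k\}$. Summing over $J$ proves \eqref{eq-claim}.

\smallskip\noindent\textbf{Step 2.} The currents $R_k^0$ and $R_k^t$ agree outside the support of $\ell$. By invariance under bounded changes of potentials,
$$L(t)=\int_{W\setminus\{x\}}(R_k^0-R_k^t)\wedge h^{n-m},\qquad\nu(R_k^0,\fa)=\nu(R',\fa).$$
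Applying \eqref{eq-lelong} to $R$ and to $R_k^0$, we find
$$L(t)=\nu(R,\fa)-\nu(R',\fa)+\int_W(R_k^0-R)\wedge\omega^{n-m}+\int_{W\setminus\{x\}}(R-R_k^t)\wedge h^{n-m}.$$
By \eqref{eq-tail}, we have $R_k^0-R\le P_k^0$. So the upper limit of the first integral is controlled by \eqref{eq-claim} with $t=0$. Since $R_k^t\ge0$ on $U$, \eqref{eq-tail} also gives
$$R-R_k^t\le\one_{K_k}R+\one_{X\setminus U}P_k^t .$$
The contribution of $\one_{K_k}R$ to the second integral tends to $0$, because $\one_{X\setminus\{x\}}R\wedge h^{n-m}$ is a finite measure which does not charge pluripolar sets. On $X\setminus U$ we have $h\le2\omega$, and $t\ell<k$ for large $k$. Thus the remaining term is also controlled by \eqref{eq-claim}. Letting $k\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th-main} and \ref{th-weight}]
Lemmas \ref{le-lower} and \ref{le-upper}, with $\Omega=\omega^{n-m}$ and $\epsilon=0$, give Theorem \ref{th-weight}.

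Now let $\fa$ be the maximal ideal and $\pi$ the blowup of $x$. There is one divisor $E_1$, with $a_1=\mu_1=1$ and $\nu(T,E_1)=\nu(T,x)$. Putting $b_j:=\nu(T_j,x)-\nu(T'_j,x)$, we get
$$\nu(R,x)-\nu(R',x)\ge\min_jb_j^m .$$
This is \eqref{eq-main} if some $b_j$ vanishes. Otherwise, apply it to the currents $T_j/b_j\preceq T'_j/b_j$ and multiply by $b_1\cdots b_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-count}]
Let $T'_j$ have minimal singularities in $\alpha_j$. Then $R'\neq0$, since the classes are big. Put $p:=n-\dim V\le m$. We must show that fewer than $p$ indices satisfy $\nu(T_j,V)>\nu(\alpha_j,V)$. Suppose that $1,\dots,p$ do.

Let $x$ be a very general point of $V$. Each $\alpha_j$ contains a K\"ahler current which is smooth near $x$ \cite[Theorem 3.17]{Bou}. Take the maximum of its potential and that of $T'_j$ minus a large constant. We obtain $S_j\in\alpha_j$ with minimal singularities which is a K\"ahler form near $x$. By monotonicity, the product $\Omega:=S_{p+1}\cdots S_m\cdot\omega^{n-m}$ satisfies
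$$T_1\cdots T_p\cdot\Omega=T'_1\cdots T'_p\cdot\Omega>0 .$$
Choose $W$ small and arrange \eqref{eq-h} for the maximal ideal at $x$. Then multiply the $S_j$ by constants so that they dominate $\omega$ on $W$. Lemmas \ref{le-lower} and \ref{le-upper}, applied to the first $p$ currents, give $\nu(\langle T_1\wedge\cdots\wedge T_p\rangle,x)>0$. Since $x$ is very general and $\dim V=n-p$, Siu's theorem shows that this non-pluripolar product charges $V$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-stable}]
By homogeneity, we may assume that $\|T_j\|=1$. Put
$$b_j:=\nu(T_j,x)-\nu(T'_j,x),\quad b:=\min_jb_j,\quad\Delta:=\nu(R,x)-\nu(R',x),\quad\epsilon:=1-\frac{\|R\|}{\|R'\|}.$$
The $b_j$ and $\nu(R',x)$ are bounded by a constant depending only on $(X,\omega)$. Hence $\prod b_j\le Cb$, and the case $\epsilon=1$ is clear.

Assume $\epsilon<1$. By compactness, a single multiple of $\omega$ ensures \eqref{eq-h} for the maximal ideals of all points of $X$. The two lemmas, with $\Omega=\omega^{n-m}$ and $t=b$, give $\Delta\ge-C\epsilon^{\kappa_m}$. Since $\kappa_m=m\gamma$, this proves the theorem when $b\le\epsilon^\gamma$.

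If $b>\epsilon^\gamma$, apply the lemmas to $T_j/b_j\preceq T'_j/b_j$ with $t=1$. We obtain $1\le\Delta/\prod b_j+C\epsilon^{m\gamma}b^{-m}$. Therefore
$$\prod_jb_j\le\Delta+C\epsilon^{m\gamma}b^{1-m}\le\Delta+C\epsilon^\gamma,$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ideal}]
Assume that $\nu(\langle T^m\rangle,x)=0$. For every $\fa$ there is an $r$ with $\varphi\ge r\log|z|+O(1)$. So $\nu(\langle T^m\rangle,\fa)=0$, by Demailly's comparison of weights \cite[Chapter III, \S7]{Dem}.

Let $\pi:Y\to X$ be any non-trivial composition of blowups with smooth centers over $x$. There is an effective divisor $Z$ with support $\pi^{-1}(x)$ such that $-Z$ is relatively very ample. For $\fa:=(\pi_*\mathcal O_Y(-Z))_x$, all the $\mu_i$ are positive. Theorem \ref{th-weight} then gives $\nu(T,E_i)=\nu(T',E_i)$ for all $i$. Thus $u$ and $u'$ have the same generic Lelong number along every divisor over $x$. By \cite[Theorem A]{BFJ} and strong openness \cite{GZ}, this implies $\mathcal I(tu)_x=\mathcal I(tu')_x$ for all $t>0$.

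Suppose now that $m$ is maximal. Lemma \ref{le-self}, with $\epsilon=0$, gives
$$(T'-T)\cdot(T+T'+\omega)^{m-1}\cdot\omega^{n-m}=0 .$$
All terms in the expansion of $(T+T'+\omega)^{m-1}$ contribute non-negatively. Hence $T^k\cdot\omega^{n-k}=T'^k\cdot\omega^{n-k}$ for $k\le m$. For $k>m$, both numbers vanish. It follows that $(T+\omega)^n=(T'+\omega)^n>0$. The measure $\langle(T+\omega)^n\rangle$ has no atoms, so the first part, with $m=n$, applies at every point.
\end{proof}

It remains to give the three examples announced above.

\begin{example}\label{ex-sharp}
Let $m<n$ and $b_j>0$, and put $T_j:=b_jh$, $T'_j:=b_j\omega$, with $h$ as in \eqref{eq-h}. The current $h^m$ has no mass at $x$. So $R=b_1\cdots b_m\,h^m$ is cohomologous to $R'$, and
$$\nu(R,\fa)-\nu(R',\fa)=b_1\cdots b_m\sum_i\mu_i .$$
If the $b_j$ are equal, Theorem \ref{th-weight} is an equality, for any $X$ and $\fa$. If $\fa$ is the maximal ideal, \eqref{eq-main} is an equality for all $b_j$. To allow $b_j=0$, take $T_j=T'_j=\omega$ for that index. On $\P^n$, we may also add the same multiple of a hyperplane through $x$ to $T_j$ and $T'_j$. This changes neither $R$ nor $R'$, and gives $\nu(T'_j,x)$ any prescribed value.
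\end{example}

\begin{example}\label{ex-zero}
Let $X=\P^1\times\P^{n-1}$ and $m\ge2$. Let each $T'_j$ be the pull-back of the Fubini--Study form of $\P^1$, and let each $T_j$ be the current of integration on $V:=\{0\}\times\P^{n-1}$. Then $R=R'=0$, while $\nu(T_j,V)-\nu(T'_j,V)=1$ for all $j$.
\end{example}

\begin{example}\label{ex-question}
Let $\sigma:X\to\P^n$ be the blowup of a point, with exceptional divisor $E$, and let $2\le m\le n$. Choose $\delta>0$ so small that $\alpha:=\{\omega\}+\delta\{[E]\}$ is K\"ahler. Put
$$T_1=\dots=T_{m-1}:=\omega+\delta[E],\qquad T_m:=\sigma^*\omega_{FS}.$$
All the classes are big and nef. Since $[E]\wedge T_m=0$, the current $R=\omega^{m-1}\wedge T_m$ represents $\alpha^{m-1}\smile\{T_m\}$. So $T_1,\dots,T_m$ are of full mass intersection. Along any irreducible $V\subset E$, only $T_m$ has the minimal Lelong number. For $V=E$, the count proposed in Vu's question would be $m$.
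\end{example}

\end{document}
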